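\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf\Large Multiple positive solutions for indefinite problems:\\
sharp thresholds, arbitrary weights and any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We count positive solutions of the Dirichlet problem for
$-\Delta u=\lambda u+(a^{+}(x)-\mu a^{-}(x))g(u)$ on a bounded domain of $\R^{N}$.
Any $n$ positive humps of the weight produce $2^{n}-1$ positive solutions for $\mu$ large,
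provided that $g(s)/s$ starts below the first eigenvalues of all the humps and ends above those of the chosen ones.
Both thresholds are sharp. The weight may change sign infinitely many times, and its humps may touch.
For $N=1$ nothing else is required of the continuous positive function $g$; for $N\geq2$ we add subcritical growth and a nonquadraticity condition.
For $g(s)=s^{p}$ the same method gives $2^{n}-1$ solutions as $\lambda\to-\infty$, in every dimension.
This proves the conjecture of G\'omez-Re\~nasco and L\'opez-G\'omez for every continuous weight, including the number and the position of the peaks.
\end{abstract}

\section{Introduction}\label{section1}

The subject of this paper is the multiplicity of positive solutions for the Dirichlet problem
\begin{equation}\label{BVP}
\begin{cases}
\,-\Delta u=\lambda u+a_{\mu}(x)g(u) & \text{in }\Omega\\
\,u=0 & \text{on }\partial\Omega,
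\end{cases}
\qquad a_{\mu}:=a^{+}-\mu a^{-},\quad\mu\geq0.
\end{equation}
Here $\Omega\subseteq\R^{N}$ is any bounded domain and $\lambda\in\R$.
We always assume that $a\in L^{1}(\Omega)$ if $N=1$, that $a\in L^{\infty}(\Omega)$ if $N\geq2$,
and that $g\colon[0,+\infty[\,\to\R$ is continuous, with $g(0)=0$ and $g(s)>0$ for $s>0$. We set
\[
g_{0}:=\limsup_{s\to0^{+}}\frac{g(s)}{s},\qquad
g_{\infty}:=\liminf_{s\to+\infty}\frac{g(s)}{s},\qquad G(s):=\int_{0}^{s}g(t)\,dt .
\]
A \textit{positive solution} is a bounded weak solution $u\in H^{1}_{0}(\Omega)$ with $u>0$ in $\Omega$.

For $N=1$, $\mu=1$ and $g(s)=s^{p}$, G\'omez-Re\~nasco and L\'opez-G\'omez \cite{GRLG} conjectured that a weight with $n$ positive intervals,
separated by negative ones, gives $2^{n}-1$ positive solutions when $\lambda$ is very negative.
More precisely, each choice of $j$ intervals should carry a solution with $j$ peaks, located near the maxima of $a$ in those intervals.
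A parallel line of research takes $\lambda=0$ and $\mu$ large. It was opened by Gaudenzi, Habets and Zanolin \cite{GHZ1,GHZ2}, who treated $n=2$ and $n=3$ by shooting.
Bonheure, Gomes and Habets \cite{BGH} obtained $2^{n}-1$ solutions for subcritical powers in any dimension.
Gir\~ao and Gomes \cite{GG1,GG2} constructed multibump solutions by minimizing on Nehari-type sets, also for non-homogeneous superlinear terms.
These PDE results concern finitely many regular and separated regions of positivity.

General nonlinearities were reached, for $N=1$ and $\lambda=0$, by Feltrin and Zanolin \cite{FZ}.
They suppose that $a\geq0$ on $n$ intervals $I_{1},\ldots,I_{n}$, separated by negative humps, and that $a\leq0$ elsewhere.
By degree theory they find $2^{n}-1$ positive solutions for $\mu$ large, under the condition
\begin{equation}\label{eq-FZ}
g_{0}<\lambda_{0}\qquad\text{and}\qquad g_{\infty}>\max_{i=1,\ldots,n}\lambda_{1}^{i}.
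\end{equation}
Here $\lambda_{0}$ and $\lambda_{1}^{i}$ are the first Dirichlet eigenvalues of $\varphi''+\Lambda a^{+}(x)\varphi=0$ on $\Omega$ and on $I_{i}$, respectively.
Feltrin and Troestler \cite{FT} later showed that the number $2^{n}-1$ is exact for certain weights.
For $\lambda\to-\infty$, Feltrin, L\'opez-G\'omez and Sampedro \cite{FLS} proved the count predicted in \cite{GRLG}
when $a$ vanishes like a power at the endpoints of each positive interval.
The same hypothesis is made in Sampedro's recent study \cite{Sa} of the global solution set.

\medskip

Our first aim is to find the optimal form of the theorem of \cite{FZ}. For an interval, it reads as follows.

\begin{theorem}\label{th-1.1}
Let $\Omega=\,]0,L[$, $\lambda=0$ and $a\in L^{1}(\Omega)$. Call a hump any connected component of $\Omega\setminus\operatorname{supp}a^{-}$ on which $a\not\equiv0$.
Let $\Lambda_{*}$ be the least of the first eigenvalues of all the humps, of which there may be infinitely many.
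Let $I_{1},\ldots,I_{n}$ be distinct humps and suppose that
\[
g_{0}<\Lambda_{*}\qquad\text{and}\qquad g_{\infty}>\max_{i=1,\ldots,n}\lambda_{1}^{i}.
\]
Then there is $\mu^{*}>0$ such that \eqref{BVP} has at least $2^{n}-1$ positive solutions for every $\mu>\mu^{*}$.
\end{theorem}

One has $\lambda_{0}<\Lambda_{*}$ whenever $a^{-}\not\equiv0$, and the gain over \eqref{eq-FZ} can be arbitrarily large.
For $a(x)=\sin((2n-1)\pi x)$ on $]0,1[$, the number $\lambda_{0}$ stays bounded as $n\to\infty$, whereas $\Lambda_{*}\geq(2n-1)^{2}\pi^{2}$.
Moreover, nothing is asked at infinity on the humps which are not chosen.
If $g_{0}=0$, $g_{\infty}=+\infty$ and $a(x)=x\sin(1/x)$, the number of positive solutions therefore tends to infinity with $\mu$.

To state the result in any dimension, we need a notion of hump which involves no regularity.
Identifying sets which differ by a null set, we define
\[
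X:=\{u\in H^{1}_{0}(\Omega)\colon a^{-}u=0\text{ a.e.}\},\qquad
X_{E}:=\{u\in X\colon u=0\text{ a.e.\ outside }E\}.
\]
A measurable set $E\subseteq\Omega$ is \textit{splitting} if $u\one_{E}\in X$ for all $u\in X$.
A \textit{hump} is a splitting set on which $a^{+}\not\equiv0$ and which contains no splitting set of smaller positive measure.
Remark~\ref{rem-humps} shows that this is the expected notion in the usual cases.
Let $\lambda_{X}$ be the infimum of $\int|\nabla u|^{2}/\int u^{2}$ on $X\setminus\{0\}$. For $\lambda<\lambda_{X}$ we put
\[
\Lambda(E):=\inf\Bigl\{\int\bigl(|\nabla u|^{2}-\lambda u^{2}\bigr)\colon u\in X_{E},\ \int a^{+}u^{2}=1\Bigr\},
\qquad\Lambda_{*}:=\Lambda(\Omega).
\]
We shall see that $\Lambda_{*}$ is the minimum of $\Lambda(D)$ over all the humps $D$. Only when $N\geq2$, we require the following.
\begin{itemize}
\item[$(g_{N})$] \textit{There are $p>1$ with $(N-2)p<N+2$, $\kappa>N/2$ and $C,C_{1},C_{2}\geq0$ such that, for all $s\geq1$,}
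\[
g(s)\leq Cs^{p}\qquad\text{and}\qquad\bigl(G(s)/s^{2}\bigr)^{\kappa}\leq C_{1}+C_{2}\bigl(sg(s)-2G(s)\bigr).
\]
\end{itemize}
The second inequality is a nonquadraticity condition in the spirit of \cite{CM,DS}. It follows from the first one if $g(s)/s$ is bounded at infinity,
or is eventually nondecreasing, or if $g$ satisfies the Ambrosetti--Rabinowitz condition (Remark~\ref{rem-gN}).

\begin{theorem}\label{th-1.2}
Let $N\geq1$, and assume $(g_{N})$ if $N\geq2$. Let $\lambda<\lambda_{X}$ and let $D_{1},\ldots,D_{n}$ be distinct humps with
\begin{equation}\label{eq-main}
g_{0}<\Lambda_{*}\qquad\text{and}\qquad g_{\infty}>\max_{i=1,\ldots,n}\Lambda(D_{i}).
\end{equation}
Then there is $\mu^{*}>0$ such that \eqref{BVP} has at least $2^{n}-1$ positive solutions for every $\mu>\mu^{*}$.
\end{theorem}

The thresholds $\lambda_{X}$, $\Lambda_{*}$ and $\Lambda(D_{i})$ are sharp, in the sense of Theorem~\ref{th-sharp}.
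For superlinear terms suited to the Nehari method, and for the weights considered there, the threshold $\Lambda_{*}$ already occurs in \cite{GG2}.
Theorem~\ref{th-1.2} needs no smoothness, monotonicity or superlinearity of $g$, and no structure of $a$ besides the existence of the humps.

Our second aim is the conjecture of \cite{GRLG}, with no condition on the way in which $a$ vanishes.

\begin{theorem}\label{th-1.3}
Let $N\geq1$ and $g(s)=s^{p}$, with $p>1$ and $(N-2)p<N+2$. Let $a\in\mathcal{C}(\overline{\Omega})$ and suppose that
$\{x\in\overline{\Omega}\colon a(x)>0\}$ is the disjoint union of $n$ nonempty relatively open sets $P_{1},\ldots,P_{n}$.
Then there is $\lambda^{*}<0$ such that \eqref{BVP} has at least $2^{n}-1$ positive solutions for every $\lambda<\lambda^{*}$ and every $\mu\geq0$.
If $N=1$, for each nonempty $\I\subseteq\{1,\ldots,n\}$ one of these solutions has exactly $\#\I$ local maximum points, one in each $P_{i}$ with $i\in\I$.
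As $\lambda\to-\infty$, the point in $P_{i}$ approaches the set where $a|_{P_{i}}$ is maximal.
\end{theorem}

The general version, Theorem~\ref{th-peaks}, gives the profile of the solutions in every dimension and allows discontinuous weights.
It thus also proves the count conjectured in \cite{CLT} for nonnegative step weights.
For $\lambda\to-\infty$ the problem is a singular perturbation, and our solutions are of the same kind as the multi-peak states of del Pino and Felmer \cite{dPF} for Schr\"odinger equations.

We fall short of a hypothesis-free statement in one respect: for $N\geq2$ we do not remove the second inequality in $(g_{N})$. See Section~\ref{subsec-final}.

\medskip

The degree argument of \cite{FZ} rests on a priori bounds for all the positive solutions, which we do not have in the present generality.
We use instead a minimax over a cube, as in multibump constructions \cite{CZR}, with constraints on the size of each bump.
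The functional and the constraints are merged into one function by means of maxima and minima.
A critical point of this function solves the equation up to Lagrange multipliers of known sign, and we show that these vanish.
This device is related to minimax methods with invariant sets \cite{LLW} and to Schechter's bounded linking theorems \cite{Sc}.
Orthogonal decompositions along the humps were used in \cite{GG1,GG2}, and splitting sets are the invariant sets of the theory of Dirichlet forms \cite{FOT}.

Section~\ref{section2} describes the humps and contains the estimates for the limit problems.
In Section~\ref{section3} we prove Theorems~\ref{th-1.1} and~\ref{th-1.2} and their sharpness.
Section~\ref{section4} treats the power nonlinearity. The minimax theorem used in both sections is proved in Appendix~\ref{appendix}.

\section{Preliminary results}\label{section2}

In this section $\lambda<\lambda_{X}$ is fixed, $g_{0}<+\infty$, and $(g_{N})$ holds if $N\geq2$.
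There is $\bar\mu>0$ such that
\[
\langle u,h\rangle:=\int\bigl(\nabla u\cdot\nabla h-\lambda uh+\bar\mu a^{-}uh\bigr)
\]
is an equivalent scalar product on $H:=H^{1}_{0}(\Omega)$. Otherwise there would be $u_{k}$ with $\int|\nabla u_{k}|^{2}=1$ and
$1-\lambda\int u_{k}^{2}+k\int a^{-}u_{k}^{2}\leq1/k$. A weak limit $u$ would lie in $X$ and satisfy $\lambda\int u^{2}\geq1\geq\int|\nabla u|^{2}$, against $\lambda<\lambda_{X}$.
We write $\|\cdot\|$ for the associated norm and identify $H$ with its dual. Notice that $\langle u,h\rangle=0$ whenever $uh=0$ a.e.

Intersections and differences of splitting sets are splitting, so distinct humps are disjoint.

\begin{lemma}\label{lem-humps}
If $E$ is splitting and $\Lambda(E)<+\infty$, then $E$ contains a hump $D$ with $\Lambda(D)=\Lambda(E)$.
For every hump $D$ we have $0<\Lambda(D)<+\infty$, and there is $\varphi_{D}\in X_{D}$, positive a.e.\ in $D$, with
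\begin{equation}\label{eq-eigen}
\langle\varphi_{D},h\rangle=\Lambda(D)\int a^{+}\varphi_{D}h,\qquad\forall\,h\in X.
\end{equation}
\end{lemma}

\begin{proof}
By compactness, $\Lambda(E)$ is positive and is attained at some $\varphi\geq0$ in $X_{E}$.
The equation $\langle\varphi,h\rangle=\Lambda(E)\int a^{+}\varphi h$ holds for $h\in X_{E}$. It extends to $h\in X$, since $h$ may be replaced by $h\one_{E}$.

We claim that $E':=\{\varphi>0\}$ is splitting. For $0\leq u\in X$, let $u_{k}:=\min\{u,k\varphi\}\in X$. Then
\[
\langle u_{k},u-u_{k}\rangle=\langle k\varphi,(u-k\varphi)^{+}\rangle\geq0,
\]
so $\|u_{k}\|\leq\|u\|$. As $u_{k}\to u\one_{E'}$ a.e., we get $u\one_{E'}\in X$, and the claim follows by linearity.

If $D\subseteq E'$ is splitting and has positive measure, $\varphi\one_{D}$ is a nontrivial solution of the same eigenvalue equation.
The eigenspace has finite dimension, so $E'$ cannot be divided into arbitrarily many such sets. Hence it contains a minimal one, say $D$.
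Testing with $\varphi\one_{D}$ shows that $a^{+}\not\equiv0$ on $D$ and that $\Lambda(D)=\Lambda(E)$.

Finally, let $D$ be any hump. If $\Lambda(D)=+\infty$, all the functions of $X$ vanish on $D\cap\{a>0\}$.
Every subset of this set is then splitting, against minimality. So the above applies with $E=D$, and $E'=D$ by minimality.
\end{proof}

\begin{remark}\label{rem-humps}
$(i)$ Let $D\subseteq\Omega$ be open and connected, with $a\geq0$ and $a\not\equiv0$ in $D$. Suppose that $u|_{D}\in H^{1}_{0}(D)$ for all $u\in X$.
Then $D$ is splitting and $X_{D}=H^{1}_{0}(D)$. If $E\subseteq D$ is splitting, then $\one_{E}\in H^{1}_{\rm loc}(D)$, so $\one_{E}$ is constant in $D$. Thus $D$ is a hump.
This covers Lipschitz subdomains surrounded by a region where $a<0$, and also the positive squares of a checkerboard, which touch at their corners.

$(ii)$ For $N=1$, the space $X$ consists of the functions of $H$ which vanish on the essential support of $a^{-}$.
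By $(i)$, the components described in Theorem~\ref{th-1.1} are humps. There are no others, since by Lemma~\ref{lem-humps} a hump lies outside $\operatorname{supp}a^{-}$.

$(iii)$ Let $a\in\mathcal{C}(\overline{\Omega})$ take a positive value in $n$ different components of the compact set $Z:=\{x\in\overline{\Omega}\colon a(x)\geq0\}$.
Then $Z$ is a disjoint union of compact sets $Z_{1},\ldots,Z_{n}$, each containing a ball where $a>0$.
Multiplication by a smooth cut-off function shows that $Z_{i}\cap\Omega$ is splitting. By Lemma~\ref{lem-humps}, there are at least $n$ humps.
\hfill$\lhd$
\end{remark}

We extend $g$ and $G$ by zero to $s<0$ and define, on $H$,
\[
\Phi(u):=\int a^{+}G(u),\qquad J(u):=\tfrac12\|u\|^{2}-\Phi(u).
\]
The functional $\Phi$ is of class $\mathcal{C}^{1}$, and both $\Phi$ and $\Phi'$ map weakly convergent sequences to strongly convergent ones.
The \textit{limit problem} on a hump $D$ consists in finding critical points of $J$ on $X_{D}$.
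When $X_{D}=H^{1}_{0}(D)$, it is the Dirichlet problem for $-\Delta v=\lambda v+a^{+}(x)g(v)$ in $D$.

\begin{lemma}\label{lem-small}
If $g_{0}<\Lambda_{*}$, there are $\tau\in\,]0,1[$ and $r_{0}>0$ such that
\[
\langle\Phi'(u),u\rangle\leq\tau\|u\|^{2}\quad\text{and}\quad2\Phi(u)\leq\tau\|u\|^{2},\qquad\forall\,u\in X,\ \|u\|\leq r_{0}.
\]
\end{lemma}

\begin{proof}
Fix $\beta\in\,]g_{0},\Lambda_{*}[$. If $N=1$ and $\|u\|$ is small, then $g(u)u\leq\beta u^{2}$ pointwise.
If $N\geq2$, then $g(u)u\leq\beta u^{2}+C|u|^{p+1}$. In both cases the first inequality holds for any $\tau\in\,]\beta/\Lambda_{*},1[$ and $r_{0}$ small.
The second one follows by integrating along $t\mapsto tu$.
\end{proof}

The next lemma is the only a priori bound that we need. It concerns a single hump and solutions of bounded energy.
Let $\mathcal{K}_{D}$ be the set of all $v\in X_{D}$ which satisfy, for some $\nu\in\,]0,1]$,
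\begin{equation}\label{eq-K}
\nu\langle v,h\rangle=\int a^{+}g(v)h,\qquad\forall\,h\in X_{D}.
\end{equation}

\begin{lemma}\label{lem-bound}
Let $D$ be a hump with $\Lambda(D)<g_{\infty}$. Then $\sup_{t\geq0}J(t\varphi_{D})<+\infty$, and the set $\{v\in\mathcal{K}_{D}\colon J(v)\leq b\}$ is bounded for every $b\in\R$.
In particular, $J$ is bounded from below on $\mathcal{K}_{D}$.
\end{lemma}

\begin{proof}
Write $\varphi:=\varphi_{D}$ and choose $\beta>\Lambda(D)$ and $C>0$ with $g(s)\geq\beta s-C$ for $s\geq0$. The first assertion follows from
\[
J(t\varphi)\leq\frac{t^{2}}{2}\bigl(\Lambda(D)-\beta\bigr)\int a^{+}\varphi^{2}+Ct\int a^{+}\varphi .
\]
Let $v\in\mathcal{K}_{D}$ with $J(v)\leq b$. Testing \eqref{eq-K} with $v^{-}$ gives $v\geq0$. Testing with $\varphi$, as in \cite{BT}, gives
\[
\Lambda(D)\int a^{+}v\varphi=\frac1\nu\int a^{+}g(v)\varphi\geq\beta\int a^{+}v\varphi-C\int a^{+}\varphi .
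\]
Hence, with a constant $C'$ independent of $v$,
\begin{equation}\label{eq-L1}
\int a^{+}v\varphi+\frac1\nu\int a^{+}g(v)\varphi\leq C'.
\end{equation}

Let $N=1$. Then $D$ is an interval and $\lambda<\pi^{2}/|D|^{2}$. The Green function $K(x,y)$ of $-d^{2}/dx^{2}-\lambda$ on $D$ is Lipschitz continuous and vanishes for $y\in\partial D$.
The function $\varphi$ is positive in $D$ and has simple zeros at the endpoints, so $|K(x,y)|\leq C''\varphi(y)$.
By \eqref{eq-L1}, $\|v\|_{\infty}\leq C'C''$. Thus $\|v\|^{2}=2J(v)+2\Phi(v)$ is bounded.

Let $N\geq2$. Since $g_{0}<+\infty$, the second inequality in $(g_{N})$ holds for all $s>0$ after enlarging $C_{1}$. Moreover,
\[
\int a^{+}\bigl(vg(v)-2G(v)\bigr)=\nu\|v\|^{2}-2\Phi(v)\leq2b.
\]
So $\int_{\{v>0\}}a^{+}(G(v)/v^{2})^{\kappa}$ is bounded. By H\"older's inequality,
\begin{equation}\label{eq-Holder}
\Phi(v)\leq C''\Bigl(\int a^{+}v^{q}\Bigr)^{2/q},\qquad q:=\frac{2\kappa}{\kappa-1},
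\end{equation}
and $H$ embeds compactly in $L^{q}$ because $\kappa>N/2$. Suppose that $\|v_{k}\|\to\infty$ along a sequence in our set.
Up to a subsequence, $v_{k}/\|v_{k}\|\to z\geq0$ in $L^{q}$, with $z\in X_{D}$. By \eqref{eq-L1}, $\int a^{+}z\varphi=0$, hence $a^{+}z=0$.
Now \eqref{eq-Holder} gives $\Phi(v_{k})=o(\|v_{k}\|^{2})$. Thus $J(v_{k})\to+\infty$, a contradiction.

The last assertion follows by taking $b=0$, since $J$ is bounded on bounded sets.
\end{proof}

\begin{remark}\label{rem-gN}
Assume the first inequality in $(g_{N})$, and put $\mathcal{H}(s):=sg(s)-2G(s)$ and $\kappa:=(p+1)/(p-1)>N/2$.
If $g(s)/s$ is bounded at infinity, the second inequality holds with $C_{2}=0$.
If $sg(s)\geq\vartheta G(s)$ for large $s$, with $\vartheta>2$, it follows from $(G(s)/s^{2})^{\kappa}\leq C'G(s)$.
Finally, let $g(s)/s$ be nondecreasing for $s\geq s_{0}\geq1$. Then
\[
\mathcal{H}(s)-\mathcal{H}(t)\geq t^{2}\bigl(g(s)/s-g(t)/t\bigr)\geq0,\qquad s_{0}\leq t\leq s.
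\]
Given $s\geq s_{0}$, define $t\geq s_{0}$ by $t^{p+1}=s_{0}^{p+1}+\mathcal{H}(s)-\mathcal{H}(s_{0})$.
We have $g(s)/s\leq(C+1)t^{p-1}$, by the last display if $t\leq s$ and by the growth bound if $t>s$.
Since $G(s)/s^{2}\leq G(s_{0})+g(s)/s$, we obtain $(G(s)/s^{2})^{\kappa}\leq C't^{p+1}$, as required.
\hfill$\lhd$
\end{remark}

\section{Multiplicity results}\label{section3}

We prove a statement which also localizes the solutions and lets $\lambda$ vary.

\begin{theorem}\label{th-main}
Under the assumptions of Theorem~\ref{th-1.2}, let $\lambda_{k}\to\lambda$, $\mu_{k}\to+\infty$ and $\emptyset\neq\I\subseteq\{1,\ldots,n\}$.
For all large $k$, problem \eqref{BVP} with parameters $(\lambda_{k},\mu_{k})$ has a positive solution $u_{k}$ with the following properties.
The sequence $(u_{k})$ is relatively compact in $H$, and each of its limit points has the form $\sum_{i\in\I}v_{i}$,
where $v_{i}$ is a nontrivial nonnegative solution of the limit problem on $D_{i}$.
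\end{theorem}

\begin{proof}
Let $\hat g(s):=g(s)$ for $s\geq0$ and $\hat g(s):=s$ for $s<0$, and let $\hat G(s):=\int_{0}^{s}\hat g$. Define
\[
\Psi(u):=\int a^{-}\hat G(u),\qquad R_{k}(u):=\frac12\int(\bar\mu a^{-}+\lambda_{k}-\lambda)u^{2},\qquad J_{k}:=J+\mu_{k}\Psi-R_{k}.
\]
If $J_{k}'(u)=0$, testing with $u^{-}$ gives $\int\bigl(|\nabla u^{-}|^{2}+(\mu_{k}a^{-}-\lambda_{k})(u^{-})^{2}\bigr)=0$. For large $k$ this forces $u\geq0$, so $u$ solves \eqref{BVP}.
By the subcritical growth, $u$ is bounded. As $g_{0}<+\infty$, the strong maximum principle (for $N=1$, uniqueness for linear equations) shows that $u>0$ unless $u=0$.
So we look for nontrivial critical points of $J_{k}$.

The functional $\Psi$ is nonnegative and weakly continuous, and it vanishes exactly on $X$. This yields the following fact.
\begin{itemize}
\item[$(*)$] \textit{If $(u_{k})$ is bounded and $J_{k}(u_{k})$ is bounded from above, then, up to a subsequence,
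$u_{k}\rightharpoonup u\in X$, $R_{k}(u_{k})\to0$ and $R_{k}'(u_{k})\to0$.}
\end{itemize}
Let $\Pi_{i}$ be the orthogonal projection onto $X_{D_{i}}$. We decompose each $u\in H$ orthogonally as
\[
u=\sum_{i\in\I}v_{i}+w,\qquad v_{i}:=\Pi_{i}u.
\]
Observe that $w=u$ on $\{a<0\}$. If $u\in X$, then $v_{i}=u\one_{D_{i}}$, and $w\in X$ vanishes on $\bigcup_{i\in\I}D_{i}$.

\medskip\noindent
\textit{Step 1: Choice of the constants.}
Take $\tau$ and $r_{0}$ from Lemma~\ref{lem-small}, and $\rho\in\,]0,1[$ with $(n+1)\rho^{2}\leq r_{0}^{2}$. Let $\varphi_{i}:=\varphi_{D_{i}}/\|\varphi_{D_{i}}\|$ and
\[
\alpha:=\frac{(1-\tau)\rho^{2}}{4},\qquad b:=1+\sum_{i\in\I}\sup_{t\geq0}J(t\varphi_{i}).
\]
By Lemma~\ref{lem-bound}, $b$ is finite and there is $C_{0}\geq0$ with $J\geq-C_{0}$ on each $\mathcal{K}_{D_{i}}$.
Put $b':=2b+nC_{0}$. By the same lemma we can fix $M>1$ such that
\begin{equation}\label{eq-M}
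M^{2}>2b'\qquad\text{and}\qquad\|v\|<M\ \text{ whenever }v\in\mathcal{K}_{D_{i}},\ J(v)\leq b',\ i\in\I.
\end{equation}

\medskip\noindent
\textit{Step 2: The minimax.}
We apply Theorem~\ref{th-link} to $F=J_{k}$. The constraints of type $A$ are
\[
2\|v_{i}\|^{2}/\rho^{2}-1\qquad\text{and}\qquad2-\|v_{i}\|^{2}/M^{2},\qquad i\in\I,
\]
and the only constraint of type $B$ is $2\|w\|^{2}/\rho^{2}-1$. We take
\[
\gamma(t):=2M\sum_{i\in\I}t_{i}\varphi_{i},\quad t\in[0,1]^{\I},\qquad S:=\{u\colon\|v_{i}\|=\rho\text{ for all }i\in\I\}.
\]
The linking property follows from the Poincar\'e--Miranda theorem, applied to the functions $\|v_{i}\|-\rho$.
On the image of $\gamma$ we have $w=0$ and $J_{k}\leq b-1+o(1)$, which gives $(i)$ for large $k$.
On each face of the cube a constraint of type $A$ is negative, which gives $(ii)$.

All the constraints of type $A$ are at least $1$ on $S$. If $(iii)$ failed for infinitely many $k$, there would be $u_{k}\in S$ with $\|w_{k}\|\leq\rho$ and $J_{k}(u_{k})<\alpha$.
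Let $u\in X$ be given by $(*)$, so that $\|u\|\leq r_{0}$. By Lemma~\ref{lem-small},
\[
\liminf J_{k}(u_{k})\geq\tfrac12\liminf\|u_{k}\|^{2}-\tfrac{\tau}{2}\|u\|^{2}\geq\tfrac{1-\tau}{2}\rho^{2}=2\alpha,
\]
a contradiction. Hence the theorem applies for all large $k$.

\medskip\noindent
\textit{Step 3: The multipliers vanish.}
Along any subsequence of indices, let $u_{k}=\sum v_{i,k}+w_{k}$ be points satisfying the conclusion of Theorem~\ref{th-link} with $\eta\leq1/k$.
The gradients of the constraints are fixed multiples of $v_{i}$ and $w$, and the two constraints on $v_{i}$ cannot both have a positive multiplier.
After a normalization, we therefore have
\begin{equation}\label{eq-mult}
\theta_{k}J_{k}'(u_{k})+\sum_{i\in\I}\theta_{i,k}v_{i,k}+\omega_{k}w_{k}\to0,
\end{equation}
where $\theta_{k},\omega_{k}\geq0$, $\theta_{k}+\omega_{k}+\sum|\theta_{i,k}|=1$, and
\begin{equation}\label{eq-active}
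\begin{aligned}
\theta_{i,k}>0&\ \Longrightarrow\ \rho^{2}/2\leq\|v_{i,k}\|^{2}\leq\rho^{2},\\
\theta_{i,k}<0&\ \Longrightarrow\ M^{2}\leq\|v_{i,k}\|^{2}\leq2M^{2},\\
\omega_{k}>0&\ \Longrightarrow\ \rho^{2}/2\leq\|w_{k}\|^{2}\leq\rho^{2}.
\end{aligned}
\end{equation}
We claim that, along a further subsequence, $\theta_{i,k}=\omega_{k}=0$ and $u_{k}$ converges to a limit of the form stated in the theorem.

By orthogonality, \eqref{eq-mult} and \eqref{eq-active} exclude $\theta_{k}=0$ for large $k$. So conclusion $(b)$ of Theorem~\ref{th-link} gives
\begin{equation}\label{eq-region}
J_{k}(u_{k})\leq2b,\qquad\rho^{2}/2\leq\|v_{i,k}\|^{2}\leq2M^{2},\qquad\|w_{k}\|\leq\rho.
\end{equation}
By $(*)$ we may assume that $u_{k}\rightharpoonup u=\sum v_{i}+w\in X$. We may also assume that the norms of the components converge,
and that the coefficients have constant sign and converge to $\theta,\theta_{i},\omega$.

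Test \eqref{eq-mult} with $w_{k}$. Since $\langle\Psi'(u_{k}),w_{k}\rangle=\int a^{-}\hat g(u_{k})u_{k}\geq0$, Lemma~\ref{lem-small} yields
\begin{equation}\label{eq-w}
(\theta+\omega)\lim\|w_{k}\|^{2}\leq\theta\langle\Phi'(u),w\rangle=\theta\langle\Phi'(w),w\rangle\leq\theta\tau\lim\|w_{k}\|^{2}.
\end{equation}
Next, apply $\Pi_{i}$ to \eqref{eq-mult}. Since $\Pi_{i}\Psi'(u_{k})=0$ and $\Pi_{i}\Phi'(u)=\Pi_{i}\Phi'(v_{i})$, we get
\begin{equation}\label{eq-v}
(\theta+\theta_{i})v_{i,k}\to\theta\,\Pi_{i}\Phi'(v_{i})\quad\text{strongly}.
\end{equation}
If $\theta=0$, then \eqref{eq-v} and \eqref{eq-region} give $\theta_{i}=0$ for all $i$. Hence $\omega=1$, and \eqref{eq-w} contradicts \eqref{eq-active}.
Thus $\theta>0$. Now \eqref{eq-w} gives $w_{k}\to0$, and so $\omega_{k}=0$.

Put $\nu_{i}:=1+\theta_{i}/\theta$. From \eqref{eq-v},
\begin{equation}\label{eq-nu}
\nu_{i}\lim\|v_{i,k}\|^{2}=\langle\Phi'(v_{i}),v_{i}\rangle\geq0.
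\end{equation}
If $\theta_{i,k}>0$, then $\nu_{i}\geq1$ and $\|v_{i}\|\leq\rho$, so \eqref{eq-nu} contradicts Lemma~\ref{lem-small}.
Therefore $\theta_{i,k}\leq0$ and $0\leq\nu_{i}\leq1$. Let $e_{i}:=\lim J(v_{i,k})$. There are two cases.
\begin{itemize}
\item If $\nu_{i}>0$, then \eqref{eq-v} shows that $v_{i,k}\to v_{i}\in\mathcal{K}_{D_{i}}$ strongly. Thus $e_{i}=J(v_{i})\geq-C_{0}$.
\item If $\nu_{i}=0$, then \eqref{eq-nu} gives $a^{+}v_{i}^{+}=0$, so $\Phi(v_{i})=0$. As $\theta_{i,k}<0$, we get $e_{i}\geq M^{2}/2$.
\end{itemize}
Since $w=0$, we have $\Phi(u_{k})\to\sum\Phi(v_{i})$. Hence $\sum e_{i}\leq\liminf J_{k}(u_{k})\leq2b$, and so $e_{i}\leq b'$ for every $i$.
By \eqref{eq-M}, the second case is impossible, and in the first one $\|v_{i}\|<M$.
Then \eqref{eq-active} gives $\theta_{i,k}=0$, so $\nu_{i}=1$ and $v_{i}$ solves the limit problem.
It is nonnegative, and it is nontrivial by \eqref{eq-region}. The claim is proved.

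\medskip\noindent
\textit{Step 4: Conclusion.}
By Step 3, for $k$ large every point given by Theorem~\ref{th-link} with $\eta\leq1/k$ has $\theta_{0}=1$.
Fix such a $k$ and let $\eta\to0$. We obtain a bounded sequence along which $J_{k}'\to0$.
Since $J_{k}'$ is a compact perturbation of the identity, a subsequence converges to a critical point $u_{k}\neq0$, which still satisfies $(b)$.
Step 3 applies to these critical points and gives the stated compactness and the form of the limits.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th-1.1} and~\ref{th-1.2}]
Let $\mu_{k}\to+\infty$ and $\lambda_{k}=\lambda$. Two sequences in Theorem~\ref{th-main} which correspond to different sets $\I$ have no common limit point.
Being relatively compact, they differ for all large $k$. This gives $2^{n}-1$ positive solutions for large $k$.
As the sequence $(\mu_{k})$ is arbitrary, Theorem~\ref{th-1.2} follows.
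Theorem~\ref{th-1.1} is a special case, by Lemma~\ref{lem-humps} and Remark~\ref{rem-humps}$(ii)$.
\end{proof}

We now show that the thresholds cannot be moved.

\begin{theorem}\label{th-sharp}
Suppose that $a$ has at least one hump. If $\lambda>\lambda_{X}$, problem \eqref{BVP} has no positive solution for any $\mu$. If $\lambda<\lambda_{X}$, the following hold.
\begin{itemize}
\item[$(i)$] If $g(s)>\Lambda_{*}s$ for all $s>0$, there is no positive solution for any $\mu$.
\item[$(ii)$] If $cs\leq g(s)\leq\beta s$ for all $s>0$, with $0<c\leq\beta<\Lambda_{*}$, there is no positive solution for $\mu$ large.
\item[$(iii)$] If $D$ is a hump and $g(s)<\Lambda(D)s$ for all $s>0$, the limit problem on $D$ has only the trivial solution.
\end{itemize}
In particular, when $g(s)/s$ is strictly increasing, \eqref{eq-main} is necessary as well as sufficient for the conclusion of Theorem~\ref{th-main} to hold for all $\I$.
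\end{theorem}

\begin{proof}
Let $u$ be a positive solution and $0\leq\varphi\in X$. Test the equation with $\min\{\varphi,j\}^{2}/(u+\varepsilon)$, use Picone's inequality, and let $\varepsilon\to0$ and $j\to\infty$.
Since $a^{-}\varphi=0$, we obtain
\[
\int\bigl(|\nabla\varphi|^{2}-\lambda\varphi^{2}\bigr)\geq\int a^{+}\frac{g(u)}{u}\varphi^{2}\geq0.
\]
This gives $\lambda\leq\lambda_{X}$. Taking for $\varphi$ a minimizer for $\Lambda_{*}$ proves $(i)$.

For $(ii)$, let $u_{k}$ be positive solutions with $\mu_{k}\to+\infty$, and let $z_{k}:=u_{k}/\|u_{k}\|$. Then
\[
1+(c\mu_{k}-\bar\mu)\int a^{-}z_{k}^{2}\leq\beta\int a^{+}z_{k}^{2}.
\]
A weak limit $z$ lies in $X$ and satisfies $1\leq\beta\int a^{+}z^{2}\leq\beta/\Lambda_{*}$, which is absurd.

For $(iii)$, a nontrivial solution $v$ would satisfy $0<\|v\|^{2}=\int a^{+}g(v)v<\Lambda(D)\int a^{+}v^{2}\leq\|v\|^{2}$.
\end{proof}

\section{The power nonlinearity}\label{section4}

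Throughout this section $g(s)=s^{p}$, with $p>1$ and $(N-2)p<N+2$.

\subsection{Solutions with prescribed peaks}

We consider weights of the following kind.
\begin{itemize}
\item[$(P)$] \textit{$a\in L^{\infty}(\Omega)$, and $\{a>0\}$ is the disjoint union of measurable sets $P_{1},\ldots,P_{n}$ of positive measure.
For every $\delta>0$, the sets $P_{i}\cap\{a>\delta\}$ lie at positive distance from one another.}
\end{itemize}
Let $U\in H^{1}(\R^{N})$ be the positive radial solution of $-\Delta U+U=U^{p}$. In this subsection $\|\cdot\|$ is the usual norm of $H^{1}(\R^{N})$. Put
\[
\bar a_{i}:=\operatorname*{ess\,sup}_{P_{i}}a,\qquad U_{i}:=\bar a_{i}^{-1/(p-1)}U,\qquad m_{i}:=\|U_{i}\|^{2}=\bar a_{i}\int U_{i}^{p+1}.
\]
We use two classical facts, which follow from the compactness theorem of Lions \cite{Li84} and the uniqueness theorem of Kwong \cite{Kw}. First,
\begin{equation}\label{eq-Sob}
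\bar a_{i}\int|z|^{p+1}\leq m_{i}\bigl(\|z\|^{2}/m_{i}\bigr)^{(p+1)/2},\qquad\forall\,z\in H^{1}(\R^{N}).
\end{equation}
Second, if $z_{k}\geq0$, $\|z_{k}\|^{2}\to m_{i}$ and $\bar a_{i}\int z_{k}^{p+1}\to m_{i}$, then $\|z_{k}-U_{i}(\cdot-y_{k})\|\to0$ for suitable points $y_{k}$.

\begin{theorem}\label{th-peaks}
Assume $(P)$. Let $\varepsilon_{k}\to0^{+}$, $\lambda_{k}:=-\varepsilon_{k}^{-2}$ and $\mu_{k}\geq0$. Suppose that $(\mu_{k})$ is bounded, or that the sets $P_{i}$ are open.
Let $\emptyset\neq\I\subseteq\{1,\ldots,n\}$. For all large $k$, problem \eqref{BVP} with parameters $(\lambda_{k},\mu_{k})$ has a positive solution $u_{k}$ such that
\begin{equation}\label{eq-profile}
\Bigl\|\varepsilon_{k}^{2/(p-1)}u_{k}(\varepsilon_{k}\,\cdot)-\sum_{i\in\I}U_{i}(\cdot-x_{i,k}/\varepsilon_{k})\Bigr\|\to0,
\end{equation}
for some points $x_{i,k}\in P_{i}$ with $a(x_{i,k})\to\bar a_{i}$. Different sets $\I$ give different solutions for large $k$.
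If $N=1$ and $a\in\mathcal{C}(\overline{\Omega})$, the points $x_{i,k}$ can be chosen to be exactly the local maximum points of $u_{k}$.
\end{theorem}

\begin{proof}
We set $z(y):=\varepsilon_{k}^{2/(p-1)}u(\varepsilon_{k}y)$ and $a_{k}(y):=a(\varepsilon_{k}y)$. The problem becomes
\begin{equation}\label{eq-scaled}
-\Delta z+z=(a_{k}^{+}-\mu_{k}a_{k}^{-})z^{p},\qquad z\in H^{1}_{0}(\Omega/\varepsilon_{k})\subseteq H^{1}(\R^{N}).
\end{equation}

\noindent
\textit{Step 1: The functional.}
By $(P)$, we can let $\delta_{k}\to0^{+}$ so slowly that the mutual distances of the sets $P_{j,k}:=\varepsilon_{k}^{-1}(P_{j}\cap\{a>\delta_{k}\})$ tend to infinity.
Choose Lipschitz functions $\zeta_{j}=\zeta_{j,k}\colon\R^{N}\to[0,1]$ with disjoint supports, such that $\zeta_{j}=1$ on $P_{j,k}$ and $\|\nabla\zeta_{j}\|_{\infty}\to0$.
Let $P_{0,k}:=\{0<a_{k}\leq\delta_{k}\}$ and, omitting the index $k$,
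\[
\Phi_{j}(z):=\int_{P_{j,k}}a_{k}(z^{+})^{p+1},\qquad j=0,\ldots,n.
\]
Put $m:=\sum_{i\in\I}m_{i}$, and fix a smooth function $\chi$ with compact support, equal to $1$ on $[0,m+1]$. Define
\[
F_{k}(z):=\frac12\|z\|^{2}+\frac{1}{p+1}\Bigl(\mu_{k}\int a_{k}^{-}|z|^{p+1}-\sum_{j=1}^{n}\Phi_{j}(z)-\chi(\|z\|^{2})\Phi_{0}(z)\Bigr).
\]
The last term vanishes outside a fixed ball, and it is $O(\delta_{k})$ uniformly, together with its derivative.
As in Section~\ref{section3}, a nontrivial critical point with $\|z\|^{2}<m+1$ is a positive solution of \eqref{eq-scaled}.
By \eqref{eq-Sob} and $p>1$, we can fix $r>0$, independent of $k$, such that $2r<\min_{j}m_{j}$ and
\begin{equation}\label{eq-r}
\Phi_{j}(z)\leq2r\ \Longrightarrow\ \|z\|^{2}\geq4n\,\Phi_{j}(z),\qquad j=1,\ldots,n.
\end{equation}

\noindent
\textit{Step 2: The minimax.}
For $i\in\I$, let $x_{i}\in P_{i}$ be a Lebesgue point of $a^{-}$ and of all the functions $a\one_{P_{j}}$, with $a(x_{i})$ close to $\bar a_{i}$.
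Translate to $x_{i}/\varepsilon_{k}$ a nonnegative smooth function with compact support which is close to $U_{i}$.
A diagonal argument then gives nonnegative functions $\varphi_{i,k}\in H^{1}_{0}(\Omega/\varepsilon_{k})$, with disjoint supports, such that
\[
\|\varphi_{i,k}\|^{2}\to m_{i},\quad\Phi_{i}(\varphi_{i,k})\to m_{i},\quad\Phi_{j}(\varphi_{i,k})\to0\ \ (j\neq i),\quad\mu_{k}\int a_{k}^{-}\varphi_{i,k}^{p+1}\to0.
\]
For the last limit we use the boundedness of $(\mu_{k})$ or, if $P_{i}$ is open, the fact that $a^{-}=0$ near $x_{i}$.
Consequently, uniformly for bounded $s_{i}\geq0$,
\[
F_{k}\Bigl(\sum_{i\in\I}s_{i}\varphi_{i,k}\Bigr)=\sum_{i\in\I}m_{i}\Bigl(\frac{s_{i}^{2}}{2}-\frac{s_{i}^{p+1}}{p+1}\Bigr)+o(1).
\]
Fix $R>1$ so large that the sum on the right is at most $-1$ whenever some $s_{i}$ equals $R$.
Let $\gamma_{k}(t):=R\sum t_{i}\varphi_{i,k}$ on $[0,1]^{\I}$. Then
\[
b_{k}:=\max F_{k}\circ\gamma_{k}\to\frac{p-1}{2(p+1)}\,m.
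\]
We apply Theorem~\ref{th-link} to $F_{k}$ and $\gamma_{k}$, with $b=b_{k}$, $\alpha=1/k$ and
\[
q_{j}:=\Phi_{j}/r-1,\qquad A:=\I,\qquad B:=\{1,\ldots,n\}\setminus\I,\qquad S:=\{\Phi_{i}=2r\text{ for all }i\in\I\}.
\]
Let $k$ be large. On the face $t_{i}=0$ we have $\Phi_{i}=o(1)$, while on the face $t_{i}=1$ we have $\Phi_{i}>2r$ and $F_{k}\leq0$.
This gives $(ii)$ and, by the Poincar\'e--Miranda theorem, the linking property.
Condition $(i)$ holds because $\Phi_{j}\circ\gamma_{k}\to0$ for $j\notin\I$.
If $z\in S$ and $\Phi_{j}(z)\leq2r$ for $j=1,\ldots,n$, then \eqref{eq-r} gives $F_{k}(z)\geq4nr-nr-o(1)\geq r$. This proves $(iii)$.

\medskip\noindent
\textit{Step 3: The multipliers vanish.}
Along any subsequence of indices, let $z_{k}$ satisfy the conclusion of Theorem~\ref{th-link} with $\eta\leq1/k$.
After a normalization, there are $\theta_{0},\ldots,\theta_{n}\geq0$, depending on $k$ and with sum $1$, such that
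\begin{equation}\label{eq-mult2}
(1+\|z_{k}\|)\Bigl\|\theta_{0}F_{k}'(z_{k})+\frac{1}{p+1}\sum_{j=1}^{n}\theta_{j}\Phi_{j}'(z_{k})\Bigr\|\to0.
\end{equation}
Moreover, $r\leq\Phi_{j}(z_{k})\leq2r$ if $j\geq1$ and $\theta_{j}>0$, and $F_{k}(z_{k})\leq b_{k}+1/k$ if $\theta_{0}>0$.
Uniformly in $z$,
\[
\langle F_{k}'(z),z\rangle=(p+1)F_{k}(z)-\tfrac{p-1}{2}\|z\|^{2}+o(1).
\]
Testing \eqref{eq-mult2} with $z_{k}$, we thus find
\begin{equation}\label{eq-norm}
\theta_{0}\|z_{k}\|^{2}\leq\theta_{0}m+\frac{4r}{p-1}(1-\theta_{0})+o(1).
\end{equation}
Next we test with $\zeta_{j}^{2}z_{k}$, using $\langle z,\zeta_{j}^{2}z\rangle=\|\zeta_{j}z\|^{2}-\int|\nabla\zeta_{j}|^{2}z^{2}$.
The term with $a_{k}^{-}$ is nonnegative, and $\theta_{0}\int|\nabla\zeta_{j}|^{2}z_{k}^{2}\to0$ by \eqref{eq-norm}. Hence
\begin{equation}\label{eq-local}
\theta_{0}\bigl(\|\zeta_{j}z_{k}\|^{2}-\Phi_{j}(z_{k})\bigr)+\theta_{j}\Phi_{j}(z_{k})\leq o(1),\qquad j=1,\ldots,n.
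\end{equation}
Notice that $\Phi_{j}(z_{k})=\Phi_{j}(\zeta_{j}z_{k})$. If $\theta_{j}>0$, then \eqref{eq-r} and \eqref{eq-local} give $(\theta_{0}+\theta_{j})r\leq o(1)$.
If there is any such $j\geq1$, summing over all of them yields $r\leq o(1)$, which is impossible.

Therefore, for $k$ large, all these points have $\theta_{0}=1$ and, by \eqref{eq-norm}, $\|z_{k}\|^{2}\leq m+1/2$.
Letting $\eta\to0$ with $k$ fixed, we obtain a critical point, again denoted by $z_{k}$, with $\Phi_{i}(z_{k})\geq r$ for $i\in\I$.
It is a positive solution of \eqref{eq-scaled}, and it satisfies \eqref{eq-norm} and \eqref{eq-local} with $\theta_{0}=1$.

\medskip\noindent
\textit{Step 4: The profile.}
For $i\in\I$, the norms $\|\zeta_{i}z_{k}\|$ are bounded away from zero. By \eqref{eq-local} and \eqref{eq-Sob},
\[
\|\zeta_{i}z_{k}\|^{2}-o(1)\leq\Phi_{i}(z_{k})\leq\bar a_{i}\int(\zeta_{i}z_{k})^{p+1}\leq m_{i}\bigl(\|\zeta_{i}z_{k}\|^{2}/m_{i}\bigr)^{(p+1)/2}.
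\]
So $\liminf\|\zeta_{i}z_{k}\|^{2}\geq m_{i}$. On the other hand, let $\zeta:=\sum_{i\in\I}\zeta_{i}$. Since $\zeta^{2}+(1-\zeta)^{2}\leq1$,
\[
\sum_{i\in\I}\|\zeta_{i}z_{k}\|^{2}+\|(1-\zeta)z_{k}\|^{2}\leq\|z_{k}\|^{2}+o(1)\leq m+o(1).
\]
It follows that $(1-\zeta)z_{k}\to0$ and that all the members of the previous chain tend to $m_{i}$.
Hence $\|\zeta_{i}z_{k}-U_{i}(\cdot-y_{i,k})\|\to0$ for some points $y_{i,k}$, and
\[
\int\bigl(\bar a_{i}-(a_{k}\one_{P_{i,k}})(y+y_{i,k})\bigr)U_{i}(y)^{p+1}\,dy\to0.
\]
The integrand is nonnegative. So, after moving $y_{i,k}$ by $o(1)$, we may assume that $y_{i,k}\in P_{i,k}$ and $a_{k}(y_{i,k})\to\bar a_{i}$.
This proves \eqref{eq-profile} with $x_{i,k}:=\varepsilon_{k}y_{i,k}$.
Also, $\Phi_{j}(z_{k})$ tends to $m_{j}$ for $j\in\I$ and to $0$ otherwise, so different sets $\I$ give different solutions.

Finally, let $N=1$ and $a\in\mathcal{C}(\overline{\Omega})$. The convergence in \eqref{eq-profile} is now uniform.
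At a local maximum point, \eqref{eq-scaled} gives $z_{k}^{p-1}\geq1/\|a^{+}\|_{\infty}$. Such a point is therefore within a fixed distance $R'$ of some $y_{i,k}$.
Since $U_{i}>0$, the interval $[y_{i,k}-R',y_{i,k}+R']$ lies in $\Omega/\varepsilon_{k}$ for large $k$.
On it $a_{k}\to\bar a_{i}$ uniformly, so it is contained in $P_{i,k}$. By \eqref{eq-scaled}, $z_{k}(\cdot+y_{i,k})\to U_{i}$ in $\mathcal{C}^{2}([-R',R'])$.
The only critical point of $U_{i}$ is a nondegenerate maximum at $0$. Thus $z_{k}$ has exactly one local maximum point in this interval, at distance $o(1)$ from $y_{i,k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1.3}]
The sets $P_{i}\cap\{a\geq\delta\}$ are compact and disjoint, so $(P)$ holds with the open sets $P_{i}\cap\Omega$.
Theorem~\ref{th-peaks} then applies to all sequences $\lambda_{k}\to-\infty$ and $\mu_{k}\geq0$, which gives the result.
\end{proof}

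Together, the two regimes cover every half-strip $\lambda\leq\bar\lambda<\lambda_{X}$, $\mu\geq0$, outside a bounded set.

\begin{corollary}\label{cor-range}
Let $a\in\mathcal{C}(\overline{\Omega})$ take a positive value in $n$ different components of $\{x\in\overline{\Omega}\colon a(x)\geq0\}$.
For every $\bar\lambda<\lambda_{X}$ there is $K>0$ such that \eqref{BVP} has at least $2^{n}-1$ positive solutions whenever
$\lambda\leq\bar\lambda$, $\mu\geq0$ and $\mu-\lambda>K$. For $\lambda>\lambda_{X}$ it has none.
\end{corollary}

\begin{proof}
By Remark~\ref{rem-humps}$(iii)$ there are $n$ humps, and $(P)$ holds with the open sets $Z_{i}\cap\Omega\cap\{a>0\}$.
Let $\lambda_{k}\leq\bar\lambda$, $\mu_{k}\geq0$ and $\mu_{k}-\lambda_{k}\to+\infty$.
Up to a subsequence, either $\lambda_{k}\to-\infty$, or $\lambda_{k}$ converges and $\mu_{k}\to+\infty$.
Theorem~\ref{th-peaks} or Theorem~\ref{th-main}, respectively, gives $2^{n}-1$ positive solutions for large $k$.
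The last assertion is part of Theorem~\ref{th-sharp}.
\end{proof}

\subsection{Final remarks}\label{subsec-final}

The number $2^{n}-1$ in Theorems~\ref{th-1.1} and~\ref{th-1.2} cannot be increased.
By \cite[Theorem~1.2]{FT}, for $\lambda=0$, $g(s)=s^{p}$ and $a(x)=\sin((2n-1)\pi x)$ on $]0,1[$, with $n\geq2$, there are exactly $2^{n}-1$ positive solutions for $\mu$ large.

The second inequality in $(g_{N})$ is used only in Lemma~\ref{lem-bound}. It can be replaced by any other hypothesis which yields that bound on the chosen humps.
We do not know whether it can be dropped for $N\geq2$. Already for $n=1$ and $a\equiv1$, this asks for a positive solution of a subcritical superlinear problem on a general domain,
with no further condition on $g$. A question of this type was raised by Lions \cite{Li82}.

\appendix
\section{Appendix}\label{appendix}

Let $H$ be a Hilbert space, $T:=[0,1]^{d}$ and $\gamma\in\mathcal{C}(T,H)$. Let $\Gamma$ be the set of continuous maps $T\to H$ which agree with $\gamma$ on $\partial T$.
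We recall the minimax principle in Cerami's form (cf.~\cite{BBF,Sc}). If $E\in\mathcal{C}^{1}(H)$ and
\[
c:=\inf_{h\in\Gamma}\max_{T}E\circ h>\max_{\partial T}E\circ\gamma,
\]
then there is a sequence with $E(u_{j})\to c$ and $(1+\|u_{j}\|)\|E'(u_{j})\|\to0$.
Indeed, otherwise there is a locally Lipschitz field $V$, defined near the level $c$, with $\langle E',V\rangle\geq1$ and $\|V(u)\|\leq C(1+\|u\|)$.
After a cut-off, the flow of $-V$ is global, fixes $\gamma(\partial T)$, and pushes a nearly optimal $h$ below $c$.

We say that $S\subseteq H$ has the \textit{linking property} if it meets $h(T)$ for every $h\in\Gamma$.

\begin{theorem}\label{th-link}
Let $F,q_{1},\ldots,q_{\ell}\in\mathcal{C}^{1}(H)$, and let $\{1,\ldots,\ell\}$ be the disjoint union of $A$ and $B$.
Let $S$ have the linking property and let $0<\alpha\leq b$. Suppose that
\begin{itemize}
\item[$(i)$] on $\gamma(T)$, $F\leq b$ and $q_{j}\leq0$ for all $j\in B$;
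\item[$(ii)$] at each point of $\gamma(\partial T)$, either $F\leq0$ or $q_{j}\leq0$ for some $j\in A$;
\item[$(iii)$] on $S$, $q_{j}\geq1$ for all $j\in A$; and $F\geq\alpha$ at the points of $S$ where $q_{j}\leq1$ for all $j\in B$.
\end{itemize}
Then for every $\eta>0$ there are $u\in H$ and $\theta_{0},\ldots,\theta_{\ell}\geq0$, with sum $1$, such that
\[
(1+\|u\|)\Bigl\|\theta_{0}F'(u)+\sum_{j=1}^{\ell}\theta_{j}q_{j}'(u)\Bigr\|\leq\eta
\]
and
\begin{itemize}
\item[$(a)$] if $j\geq1$ and $\theta_{j}>0$, then $0\leq q_{j}(u)\leq1$;
\item[$(b)$] if $\theta_{0}>0$, then $F(u)\leq b+\alpha$, $q_{j}(u)\geq0$ for all $j\in A$, and $q_{j}(u)\leq1$ for all $j\in B$.
\end{itemize}
\end{theorem}

\begin{proof}
For $y=(y_{0},\ldots,y_{\ell})\in\R^{1+\ell}$, with the convention $\max\emptyset=-\infty$, define
\[
\psi(y):=\max\Bigl\{\max_{j\in B}y_{j},\ \min_{j\in A\cup\{0\}}y_{j}\Bigr\}.
\]
This function is $1$-Lipschitz for the norm $|\cdot|_{\infty}$. Near every point with distinct coordinates, it coincides with one coordinate.
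Let $\delta:=\alpha/5$, and let $\psi_{\delta}$ be the convolution of $\psi$ with a smooth probability density supported in $\{|y|_{\infty}\leq\delta\}$.
Then $|\psi_{\delta}-\psi|\leq\delta$, $\partial_{j}\psi_{\delta}\geq0$ and $\sum_{j}\partial_{j}\psi_{\delta}=1$.

If $\partial_{j}\psi_{\delta}(y)>0$, there is $y'$ with distinct coordinates such that $|y'-y|_{\infty}\leq\delta$ and $\psi(y')=y_{j}'$.
When $j=0$, this also forces $y_{i}'\geq\psi(y')$ for all $i\in A$. Hence
\begin{equation}\label{eq-psi}
\begin{aligned}
\partial_{j}\psi_{\delta}(y)>0&\ \Longrightarrow\ |y_{j}-\psi(y)|\leq2\delta,\\
\partial_{0}\psi_{\delta}(y)>0&\ \Longrightarrow\ y_{i}\geq\psi(y)-2\delta\ \text{ for all }i\in A.
\end{aligned}
\end{equation}

Put $y(u):=(F(u),2bq_{1}(u),\ldots,2bq_{\ell}(u))$ and $E(u):=\psi_{\delta}(y(u))$.
By $(i)$--$(iii)$, the function $\psi\circ y$ is at most $b$ on $\gamma(T)$, at most $0$ on $\gamma(\partial T)$, and at least $\alpha$ on $S$.
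So the minimax level $c$ of $E$ lies in $[\alpha-\delta,b+\delta]$, while $E\leq\delta<c$ on $\gamma(\partial T)$.
We can thus find $u$ with $|E(u)-c|\leq\delta$ and $(1+\|u\|)\|E'(u)\|\leq\eta\min\{1,2b\}$.

Now $E'(u)=\partial_{0}\psi_{\delta}\,F'(u)+2b\sum_{j\geq1}\partial_{j}\psi_{\delta}\,q_{j}'(u)$, and the sum of the coefficients is at least $\min\{1,2b\}$.
Dividing by this sum, we obtain the numbers $\theta_{j}$. Finally,
\[
2\delta=\alpha-3\delta\leq\psi(y(u))\leq b+3\delta .
\]
By \eqref{eq-psi}, $\theta_{j}>0$ implies $0\leq y_{j}(u)\leq b+\alpha\leq2b$, and $\theta_{0}>0$ implies $y_{i}(u)\geq0$ for $i\in A$.
Since $y_{j}\leq\psi(y)$ for $j\in B$, both $(a)$ and $(b)$ follow.
\end{proof}

\end{document}
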